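\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}
\areaset{159.2mm}{246.2mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nl}{\mathsf{n}}

\title{A short proof of the perturbation theorems for the sublinear Choquard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Secchi's three main theorems on the Choquard equation
\[
-\Delta u+u=(I_2*u^p)u^{p-1}\qquad\text{in }\R^N
\]
with $p<2$: the Fredholm property of the linearization in a weighted space, the persistence of the ground state under localized perturbations, and semiclassical concentration at critical points of nonzero degree. After division by the ground state, the equation is built from two powers and two averaging operators on $L^\infty$. The nonlinearity is then visibly smooth, and its derivative is a contraction plus a compact operator. One application of the implicit function theorem serves both perturbation problems.
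\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Choquard equation
\begin{equation}\label{eq:model}
-\Delta u+u=(I_2*u^p)u^{p-1},\qquad u>0,\quad u\in H^1(\R^N),
\end{equation}
describes a field trapped by the Newtonian potential of its own density $u^p$. Here $I_2(x)=c_N|x|^{2-N}$ is the fundamental solution of $-\Delta$. The case $N=3$, $p=2$ is Pekar's model of the polaron, studied by Lieb \cite{Lieb}. For $1+\frac2N<p<\frac{N+2}{N-2}$, Moroz and Van Schaftingen \cite{MVS} constructed a positive radial ground state $U$ and found its decay. Xia, Zhang and Zhang \cite{XZZ} have recently shown that $U$ is unique and nondegenerate.

\medskip

Throughout the paper we assume
\[
N\ge3,\qquad 1+\frac2N<p<\min\left\{2,\frac{N+2}{N-2}\right\}.
\]
In this range $U\asymp(1+|x|)^{-\beta}$ with $\beta=\frac{N-2}{2-p}>N$, and the energy has no second Fr\'echet derivative on $H^1$. The perturbation method of Ambrosetti and Badiale \cite{AB} therefore does not apply as it stands. Secchi \cite{Secchi} showed that it can be carried out in the Banach spaces
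\[
X=\{\varphi\mid\varphi/U\in L^\infty(\R^N)\},\qquad Y=X\cap H^1(\R^N).
\]
Our aim is a simpler proof of the main results of that paper, \cite[Theorems 1.1--1.3]{Secchi}. We use the norms
\[
\|\varphi\|_X=\|\varphi/U\|_\infty,\qquad \|\varphi\|_Y=\|\varphi\|_X+\|\nabla\varphi\|_2 .
\]
They are equivalent to the norms of \cite{Secchi}, where $(1+|x|)^{-\beta}$ stands in place of $U$. Put
\[
G=(1-\Delta)^{-1},\qquad \nl(u)=(I_2*u^p)u^{p-1},\qquad T_0(u)=G\nl(u),
\]
and let $Y_\perp$ consist of the elements of $Y$ that are $H^1$-orthogonal to $\partial_1U,\dots,\partial_NU$.

\begin{theorem}\label{thm:fredholm}
The operator $T_0'(U)$ is bounded on $Y$, and $L=I-T_0'(U)\colon Y\to Y$ is Fredholm of index zero, with kernel $\operatorname{span}\{\partial_1U,\dots,\partial_NU\}$ and range $Y_\perp$. In particular $L$ is an isomorphism of $Y_\perp$.
\end{theorem}

The first nonlinear problem is
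\begin{equation}\label{eq:pert}
-\Delta u+(1+\varepsilon a(x))u=(I_2*u^p)u^{p-1},\qquad u>0,\quad u\in H^1(\R^N),
\end{equation}
under the hypothesis
\begin{itemize}
\item[\textbf{(A)}] $a\in C^1(\R^N)$ vanishes at infinity, and $\nabla a$ is bounded and uniformly continuous.
\end{itemize}
For small $\varepsilon$, each translate $U(\cdot-\xi)$ has a unique small correction, orthogonal to the translation modes, that solves \eqref{eq:pert} up to those modes. The energy of the corrected function is the \emph{reduced functional} $\Phi_\varepsilon(\xi)$; see \eqref{eq:Phi}. Its first-order term in $\varepsilon$ is the Poincar\'e--Melnikov function
\[
\Gamma(\xi)=\frac12\int_{\R^N}a(x+\xi)U(x)^2\dd x .
\]
We call a critical point $\xi_0$ of $F\in C^1(\R^N)$ \emph{stable} if it is isolated and $\deg(\nabla F,B_r(\xi_0),0)\ne0$ for small $r>0$.

\begin{theorem}\label{thm:pert}
Assume \textup{(A)}. In each of the two cases below, for all sufficiently small $\varepsilon\neq0$, problem \eqref{eq:pert} has a solution
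\[
u_\varepsilon=(U+w_\varepsilon)(\cdot-\xi_\varepsilon),\qquad \|w_\varepsilon\|_Y\le C|\varepsilon|,\qquad u_\varepsilon\ge\tfrac12U(\cdot-\xi_\varepsilon).
\]
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $a\not\equiv0$ and $\sigma a\ge0$ for some $\sigma\in\{1,-1\}$. Here $\xi_\varepsilon$ maximizes $\sigma\operatorname{sgn}(\varepsilon)\Phi_\varepsilon$ on a fixed ball, and every accumulation point of $\xi_\varepsilon$ as $\varepsilon\to0$ maximizes $\sigma\Gamma$ on $\R^N$.
\item $\Gamma$ has a stable critical point $\xi_0$. Here $\xi_\varepsilon\to\xi_0$ as $\varepsilon\to0$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 1.2]{Secchi}, and part (ii) is its companion in \cite[Section 4.9]{Secchi}. The second problem is the semiclassical equation
\begin{equation}\label{eq:semi}
-\varepsilon^2\Delta u+V(x)u=\varepsilon^{-2}(I_2*u^p)u^{p-1},\qquad u>0,\quad u\in H^1(\R^N).
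\end{equation}
For $\varepsilon=1$ and $V\equiv\lambda>0$ its ground state is $U^{[\lambda]}=\lambda^{1/(p-1)}U(\sqrt\lambda\,\cdot)$.

\begin{theorem}\label{thm:semi}
There is $\eta_*=\eta_*(N,p)>0$ with the following property. Let $V\in C^1(\R^N)$ have a bounded and uniformly continuous gradient, and let $\|V/\lambda_0-1\|_\infty<\eta_*$ for some $\lambda_0>0$. If $\xi_0$ is a stable critical point of $V$, then for all sufficiently small $\varepsilon>0$ there are a solution $u_\varepsilon$ of \eqref{eq:semi} and a point $\xi_\varepsilon$ such that, as $\varepsilon\to0$,
\[
\xi_\varepsilon\to\xi_0,\qquad u_\varepsilon(\xi_\varepsilon+\varepsilon\,\cdot)-U^{[V(\xi_\varepsilon)]}\to0\quad\text{in }L^2(\R^N).
\]
\end{theorem}

As in \cite{Secchi}, the threshold $\eta_*$ is not explicit.

\bigskip

Finite-dimensional reductions for semiclassical states go back to Floer and Weinstein \cite{FW}. Wei and Winter \cite{WW} carried one out for the Choquard equation with $N=3$, $p=2$. Variational methods give concentration at local minima of $V$, by \cite{MVSsc} for $p\ge2$ and by \cite{CT} also for $p<2$; see \cite{CT2} for maxima and saddle points. For the three theorems above, the only earlier proof we know is the one in \cite{Secchi}.

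We keep from \cite{Secchi} the spaces, the Lyapunov--Schmidt scheme with its translation identity, and the compactness argument that identifies the semiclassical profile. We also start from the same facts about $U$, its decay and its nondegeneracy. No result of \cite{Secchi} is used. The simplification comes from three observations.

\begin{enumerate}[label=(\arabic*)]
\item With $U$ itself as the weight, equation \eqref{eq:model} says that the part of $T_0'(U)$ coming from the factor $u^{p-1}$ has norm $p-1<1$ on $X$. The other part is compact, because it factors through a compact family of probability densities. This replaces the inversion of the operator at infinity, the cut-off argument, the H\"older estimates and the far-field expansion of \cite[Section 4.2]{Secchi}.
\item In the variable $u/U$, the nonlinearity consists of powers, a product and bounded linear maps in the Banach algebra $L^\infty$. Hence it is smooth, and so is the energy. The implicit function theorem, with the potential as parameter, then replaces the remainder estimates and contraction arguments of \cite[Sections 4.3, 4.5--4.7 and 5.2]{Secchi}.
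\item The reduced equation for \eqref{eq:semi} says that an average of $\nabla V$ at scale $\varepsilon$ vanishes. The degree argument therefore needs neither a reduced energy nor knowledge of the limit profile.
\end{enumerate}

The tools themselves are classical. Norms defined by a positive element are standard in the theory of positive operators \cite{Kra}. Powers were made smooth by working in the interior of a positive cone in \cite{AD,KRU}, among other places. The substitution $\varphi=Uf$ and the resulting Markov operators appear, on weighted $L^2$ spaces, in the nondegeneracy proof of \cite{XZZ}. Our compactness lemma rests on Scheff\'e's argument \cite{Sch}. We do not revisit the further topics of \cite{Secchi}, namely the case $p\ge2$, the category estimate, and the equation with a potential on both sides.

\paragraph{Organization.}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:reduction} contains the proof of Theorem~\ref{thm:fredholm} and the reduction. Theorems~\ref{thm:pert} and~\ref{thm:semi} are deduced in Sections~\ref{sec:pert} and~\ref{sec:semi}.

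\section{Preliminaries on the ground state}\label{sec:prelim}

Integrals are over $\R^N$ unless otherwise indicated. We write
\[
A=I_2*U^p,\qquad \varrho=AU^{p-2},\qquad m=\int U^p,
\]
so that \eqref{eq:model} reads $-\Delta U+U=\varrho U$.

\begin{theorem}[{\cite[Theorems 1, 3 and 4]{MVS}}]\label{thm:decay}
The ground state $U$ is positive, radial and smooth, $m$ is finite, and
\begin{equation}\label{eq:decay}
\lim_{|x|\to\infty}\frac{A(x)}{I_2(x)}=\lim_{|x|\to\infty}\frac{U(x)^{2-p}}{I_2(x)}=m .
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{XZZ}}]\label{thm:nondeg}
The weak solutions $\varphi\in H^1(\R^N)$ of
\begin{equation}\label{eq:lin}
-\Delta\varphi+\varphi=(p-1)\varrho\varphi+p\,U^{p-1}I_2*(U^{p-1}\varphi)
\end{equation}
are exactly the linear combinations of $\partial_1U,\dots,\partial_NU$.
\end{theorem}

The functions $A$ and $\varrho$ are positive and continuous. By \eqref{eq:decay}, $\varrho$ is bounded and $|x|^\beta U(x)$ has a positive limit at infinity. Hence $X$ embeds in $L^1\cap L^\infty$, and
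\[
U(x-y)\le C(1+|y|)^\beta U(x)\qquad(x,y\in\R^N).
\]
The operator $G$ is the convolution with a positive kernel. This kernel and its gradient are integrable and decay exponentially \cite[Chapter V]{Stein}. The last inequality therefore shows that
\begin{equation}\label{eq:G}
G\colon X\to Y\quad\text{and}\quad \partial_jG\colon X\to X\quad\text{are bounded.}
\end{equation}
Also $GX\subset H^2$, since $X\subset L^2$.

Finally, homotopy invariance of the Brouwer degree gives the following standard fact.
\begin{itemize}
\item[\textbf{(D)}] Let $\xi_0$ be a stable critical point of $F$, and let continuous vector fields $H_\varepsilon$ converge to $\nabla F$ uniformly near $\xi_0$ as $\varepsilon\to0$. Then for small $\varepsilon$ there are zeros $\xi_\varepsilon$ of $H_\varepsilon$ with $\xi_\varepsilon\to\xi_0$.
\end{itemize}

\section{The reduction with the ground state as weight}\label{sec:reduction}

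\subsection{Smoothness of the nonlinearity}

For $f\in L^\infty$ set
\[
Qf(x)=\int k_x(y)f(y)\dd y,\qquad k_x(y)=\frac{I_2(x-y)U(y)^p}{A(x)} .
\]
Each $k_x$ is a probability density, so $Q$ is bounded on $L^\infty$. For positive $f$ we have
\begin{equation}\label{eq:ratio}
\nl(Uf)=\varrho\,U f^{p-1}Q(f^p).
\end{equation}
On the ball $\|f-1\|_\infty<1$ of the Banach algebra $L^\infty$, every power $f\mapsto f^s$ is the sum of its binomial series, and so is of class $C^\infty$. Since $f\mapsto Uf$ is an isometry of $L^\infty$ onto $X$, it follows that
\begin{equation}\label{eq:smooth}
\nl\colon\{u\in X\mid \|u-U\|_X<1\}\to X\quad\text{is of class }C^\infty .
\end{equation}
Differentiating \eqref{eq:ratio} at $f=1$ gives
\begin{equation}\label{eq:deriv}
\nl'(U)\varphi=(p-1)\varrho\varphi+p\,\varrho\,U Q(\varphi/U),
\end{equation}
which is the right-hand side of \eqref{eq:lin}. By \eqref{eq:G}, $T_0'(U)=G\nl'(U)$ is bounded from $X$ to $Y$.

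\subsection{The Fredholm property}

\begin{lemma}[compactness]\label{lem:Q}
The operator $Q$ is compact on $L^\infty$.
\end{lemma}

\begin{proof}
Let $S=\R^N\cup\{\infty\}$ be the one-point compactification, and let $k_\infty$ be the probability density $U^p/m$. If $x_n\to x$ in $S$, then $k_{x_n}\to k_x$ almost everywhere; for $x=\infty$ this follows from \eqref{eq:decay}. All these densities have integral one, so
\[
\|k_{x_n}-k_x\|_1=2\int(k_x-k_{x_n})^+\to0
\]
by dominated convergence, with majorant $k_x$. Thus the functions $x\mapsto\int k_xf$ with $\|f\|_\infty\le1$ are uniformly bounded and equicontinuous on the compact space $S$. The Arzel\`a--Ascoli theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fredholm}]
We first study $L=I-G\nl'(U)$ on $X$.

\emph{Step 1: the index.} The operator $P\varphi=G(\varrho\varphi)$ preserves order, and $PU=U$ by \eqref{eq:model}. Therefore $|P\varphi|\le\|\varphi\|_XU$, that is, $P$ has norm at most one on $X$. Since $0<p-1<1$, the operator $I-(p-1)P$ is invertible. By \eqref{eq:deriv} and Lemma~\ref{lem:Q}, $L$ differs from it by a compact operator. Hence $L$ is Fredholm of index zero on $X$.

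\emph{Step 2: the kernel.} If $L\varphi=0$, then $\varphi\in GX\subset H^1$ solves \eqref{eq:lin}. Conversely, $\partial_iU=\partial_iG(\varrho U)$ belongs to $X\cap H^1$ by \eqref{eq:G}. So Theorem~\ref{thm:nondeg} shows that $\ker L$ is spanned by the $N$ independent functions $\partial_iU\in Y$. In particular,
\begin{equation}\label{eq:Z}
Z_i:=(1-\Delta)\partial_iU=\nl'(U)\partial_iU\in X,\qquad \int Z_i\varphi=\langle\partial_iU,\varphi\rangle_{H^1}\quad(\varphi\in H^1).
\end{equation}

\emph{Step 3: the range.} Both $G$ and $\nl'(U)$ are symmetric for the $L^2$ product. Thus, for $\varphi\in X$,
\[
\int Z_i\,G\nl'(U)\varphi=\int\partial_iU\;\nl'(U)\varphi=\int Z_i\varphi .
\]
This means that $LX$ lies in $X_\perp=\{\psi\in X\mid\int Z_i\psi=0\text{ for all }i\}$. Both spaces have codimension $N$, so they coincide.

\emph{Step 4: passage to $Y$.} Since $I-L$ maps $X$ into $Y$, we have $L\varphi\in Y$ if and only if $\varphi\in Y$. Hence $LY=X_\perp\cap Y=Y_\perp$. The remaining assertions follow from $Y=Y_\perp\oplus\ker L$ and the open mapping theorem.
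\end{proof}

\subsection{The correction and the natural constraint}

For a small potential $b\in L^\infty$ we solve
\begin{equation}\label{eq:LS}
-\Delta v+(1+b)v=\nl(v)+\sum_{i=1}^Nc_iZ_i,\qquad v\in U+Y_\perp,\quad c\in\R^N .
\end{equation}

\begin{proposition}[reduction]\label{prop:red}
There are $\delta\in(0,\frac12]$, $\eta\in(0,1)$ and $C>0$, depending only on $N$ and $p$, such that the following holds for $\|b\|_\infty<\eta$.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Problem \eqref{eq:LS} has exactly one solution $(v_b,c_b)$ with $\|v_b-U\|_Y+|c_b|\le\delta$. The map $b\mapsto v_b\in Y$ is smooth, and
\begin{equation}\label{eq:bounds}
\|v_b-U\|_Y\le C\|b\|_\infty,\qquad \tfrac12U\le v_b\le\tfrac32U .
\end{equation}
\item If $b\in C^1(\R^N)$ has a bounded gradient and $\int v_b^2\,\nabla b=0$, then $c_b=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Applying $G$, we write \eqref{eq:LS} as
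\[
v-G\bigl(\nl(v)-bv\bigr)-c\cdot\nabla U=0 .
\]
By \eqref{eq:G} and \eqref{eq:smooth}, the left-hand side is a smooth $Y$-valued function of $(b,v,c)$ near $(0,U,0)$, and it vanishes at that point. Its derivative there with respect to $(v,c)$ is $(\varphi,c)\mapsto L\varphi-c\cdot\nabla U$, an isomorphism of $Y_\perp\times\R^N$ onto $Y$ by Theorem~\ref{thm:fredholm}. The implicit function theorem gives (i) for every sufficiently small $\delta$ and a corresponding $\eta$. The pointwise bounds follow from $\delta\le\frac12$.

(ii) Consider the matrix $M(v)=\bigl(\int Z_i\,\partial_jv\bigr)_{i,j}$. It depends continuously on $v\in Y$, and by \eqref{eq:Z} $M(U)$ is the Gram matrix of the $\partial_iU$ in $H^1$. We may thus choose $\delta$ so that $M(v)$ is invertible whenever $\|v-U\|_Y\le\delta$.

Let $(v,c)=(v_b,c_b)$. By \eqref{eq:LS} we have $v\in GX$, so $v\in H^2$ and $|\nabla v|\le CU$. We multiply \eqref{eq:LS} by $\partial_jv$ and integrate. The term $\int(-\Delta v+v)\partial_jv$ vanishes because $v\in H^2$. For the nonlinear term, note that $h=v^p$ satisfies $h+|\nabla h|\le CU^p$, so $h\in W^{1,q}$ with $q=\frac{2N}{N+2}$. The quadratic form $\int(I_2*h)h$ is translation invariant, and it is bounded on $L^q$ by the Hardy--Littlewood--Sobolev inequality. Differentiating it along the translates of $h$ gives
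\[
0=\int(I_2*h)\,\partial_jh=p\int\nl(v)\,\partial_jv .
\]
What remains is
\[
\sum_{i=1}^Nc_iM(v)_{ij}=\int b\,v\,\partial_jv=-\frac12\int v^2\,\partial_jb=0\qquad(j=1,\dots,N),
\]
and so $c=0$.
\end{proof}

\section{The localized perturbation and the Melnikov function}\label{sec:pert}

The energy associated with the potential $1+b$ is
\[
J(b,v)=\frac12\|v\|_{H^1}^2+\frac12\int bv^2-\frac1{2p}\int v\,\nl(v).
\]
By \eqref{eq:smooth} it is smooth for $b\in L^\infty$ and $v\in Y$ with $\|v-U\|_X<1$. Put $E(b)=J(b,v_b)$. For $\varphi\in Y_\perp$, the symmetry of $I_2$ together with \eqref{eq:LS} and \eqref{eq:Z} gives
\[
\partial_vJ(b,v_b)\varphi=\langle v_b,\varphi\rangle_{H^1}+\int\bigl(bv_b-\nl(v_b)\bigr)\varphi=0 .
\]
The derivative of $b\mapsto v_b$ takes values in $Y_\perp$. The chain rule therefore yields
\begin{equation}\label{eq:dE}
E'(b)h=\frac12\int h\,v_b^2\qquad(h\in L^\infty).
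\end{equation}
For $|\varepsilon|\,\|a\|_\infty<\eta$, the reduced functional of \eqref{eq:pert} is
\begin{equation}\label{eq:Phi}
\Phi_\varepsilon(\xi)=E(\varepsilon a_\xi),\qquad a_\xi=a(\cdot+\xi).
\end{equation}
For small $\varepsilon$ it coincides with the one in \cite{Secchi}, by the uniqueness in Proposition~\ref{prop:red}(i).

\begin{proof}[Proof of Theorem~\ref{thm:pert}]
By (A), the map $\xi\mapsto a_\xi\in L^\infty$ is of class $C^1$. Hence so is $\Gamma_\varepsilon=(\Phi_\varepsilon-E(0))/\varepsilon$. With $b=\varepsilon a_\xi$, formula \eqref{eq:dE} gives
\[
\Gamma_\varepsilon(\xi)=\frac12\int_0^1\Bigl(\int a_\xi\,v_{tb}^2\Bigr)\dd t,\qquad
\nabla\Gamma_\varepsilon(\xi)=\frac12\int v_b^2\,\nabla a_\xi .
\]
If $\xi$ is a critical point of $\Gamma_\varepsilon$, then $c_b=0$ by Proposition~\ref{prop:red}(ii). So $v_b(\cdot-\xi)$ solves \eqref{eq:pert}, and it satisfies the required bounds by \eqref{eq:bounds}. It remains to find critical points. By \eqref{eq:bounds} we have $|v_{tb}^2-U^2|\le C|\varepsilon|U^2$ for $0\le t\le1$, whence
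\begin{equation}\label{eq:C1}
\|\Gamma_\varepsilon-\Gamma\|_\infty+\|\nabla\Gamma_\varepsilon-\nabla\Gamma\|_\infty\le C|\varepsilon| .
\end{equation}

In case (i), $\sigma\Gamma$ is positive and continuous, and it vanishes at infinity by dominated convergence. Fix $R$ with $\sup_{|\xi|\ge R}\sigma\Gamma<\max_{\R^N}\sigma\Gamma$. Let $\xi_\varepsilon$ maximize $\sigma\Gamma_\varepsilon$, or equivalently $\sigma\operatorname{sgn}(\varepsilon)\Phi_\varepsilon$, on $\overline{B_R}$. By \eqref{eq:C1},
\[
\sigma\Gamma(\xi_\varepsilon)\ge\max_{\R^N}\sigma\Gamma-2C|\varepsilon| .
\]
Thus every accumulation point of $\xi_\varepsilon$ maximizes $\sigma\Gamma$. For small $\varepsilon$ the point $\xi_\varepsilon$ is interior, hence critical.

In case (ii), the critical points are provided by \eqref{eq:C1} and (D).
\end{proof}

\section{The semiclassical problem}\label{sec:semi}

We first fix the threshold. As $\lambda\to1$, we have $U^{[\lambda]}\to U$ in $H^1$. Moreover $U^{[\lambda]}/U\to1$ uniformly, because $U$ is positive and continuous and $|x|^\beta U(x)$ has a positive limit. Choose $\eta_*\in(0,\eta]$ such that $\|U^{[\lambda]}-U\|_Y\le\delta$ for $|\lambda-1|<\eta_*$. The function $U^{[\lambda]}-U$ is radial, so it lies in $Y_\perp$. Hence $(U^{[\lambda]},0)$ solves \eqref{eq:LS} with $b\equiv\lambda-1$, and by uniqueness
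\begin{equation}\label{eq:frozen}
v_{\lambda-1}=U^{[\lambda]}\qquad\text{for }|\lambda-1|<\eta_* .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:semi}]
The substitution $u(x)=\lambda_0^{1/(p-1)}\tilde u(\sqrt{\lambda_0}\,x)$ replaces $V$ in \eqref{eq:semi} by $\lambda_0^{-1}V(\cdot/\sqrt{\lambda_0})$. It preserves the hypotheses and the conclusion, so we assume $\lambda_0=1$.

\emph{Step 1: existence.} Given $\xi$ and $\varepsilon$, put $b=V(\xi+\varepsilon\,\cdot)-1$, so that $\|b\|_\infty<\eta_*$. Define
\[
H_\varepsilon(\xi)=\frac1{\|v_b\|_2^2}\int\nabla V(\xi+\varepsilon z)\,v_b(z)^2\dd z .
\]
Since $V$ is Lipschitz, $b\in L^\infty$ depends continuously on $\xi$, and so $H_\varepsilon$ is continuous. By the pointwise bounds in \eqref{eq:bounds},
\[
|H_\varepsilon(\xi)-\nabla V(\xi)|\le\frac9{\|U\|_2^2}\int|\nabla V(\xi+\varepsilon z)-\nabla V(\xi)|\,U(z)^2\dd z .
\]
The right-hand side tends to zero uniformly in $\xi$, as $\nabla V$ is bounded and uniformly continuous. By (D), $H_\varepsilon$ has zeros $\xi_\varepsilon\to\xi_0$. For $b_\varepsilon=V(\xi_\varepsilon+\varepsilon\,\cdot)-1$, Proposition~\ref{prop:red}(ii) gives $c_{b_\varepsilon}=0$. Therefore $u_\varepsilon(x)=v_{b_\varepsilon}((x-\xi_\varepsilon)/\varepsilon)$ solves \eqref{eq:semi}.

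\emph{Step 2: the limit profile.} The functions $v_{b_\varepsilon}$ are bounded in $H^1$. So every sequence $\varepsilon\to0$ has a subsequence along which they converge to some $v$, weakly in $H^1$ and almost everywhere. The limit satisfies $v\in U+Y_\perp$ and $\|v-U\|_Y\le\delta$. Put $\lambda=V(\xi_0)$. By \eqref{eq:bounds}, \eqref{eq:ratio} and dominated convergence,
\[
v_{b_\varepsilon}\to v,\qquad b_\varepsilon v_{b_\varepsilon}\to(\lambda-1)v,\qquad \nl(v_{b_\varepsilon})\to\nl(v)\qquad\text{in }L^2 .
\]
Thus $(v,0)$ solves \eqref{eq:LS} with $b\equiv\lambda-1$. Uniqueness and \eqref{eq:frozen} give $v=U^{[\lambda]}$. It follows that the whole family $u_\varepsilon(\xi_\varepsilon+\varepsilon\,\cdot)=v_{b_\varepsilon}$ converges to $U^{[\lambda]}$ in $L^2$. So does $U^{[V(\xi_\varepsilon)]}$, which completes the proof.
\end{proof}

\end{document}
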